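# Two-dimensional Golod complexes: a short proof by restriction to cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto characterized two-dimensional Golod complexes by vertex-breakability and by the fat-wedge filtration. We give a short proof by showing that each of their conditions says the same thing: the cohomology of every full subcomplex is detected on its cliques. We use only textbook algebraic topology and Hochster's formula with its product structure. The proof also characterizes Golodness over each commutative ring separately.

## 1. Introduction

Let $K$ be a finite simplicial complex with vertex set $V$ and no ghost vertices. Write $K_I$ for the full subcomplex on $I\subseteq V$, and $L-v$ for the deletion of a vertex $v$ from a complex $L$. A *clique* is a nonempty set of pairwise adjacent vertices. A complex is *neighborly* (1-neighborly in [IK1]) if its vertex set is a clique. A graph is *chordal* if every cycle of length at least four has a chord. Rings are commutative with unit.

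A complex $L$ has *vertex-breakable second homology* if
$$s_A\colon\bigoplus_v H_2(L-v;A)\longrightarrow H_2(L;A)$$
fails to be surjective for some finitely generated abelian group $A$. Golodness and the fat-wedge filtration are recalled in §2.

**Theorem A** (Iriye–Kishimoto [IK1, Theorem 1.7]). *If $\dim K\le 2$, the following are equivalent.*

1. *$K$ is Golod over every ring.*
2. *The 1-skeleton of $K$ is chordal, and every full subcomplex with vertex-breakable second homology is neighborly.*
3. *The fat-wedge filtration of the real moment-angle complex $\mathbb RZ_K$ is trivial.*

### Previous work

Berglund and Jöllenbeck [BJ] showed that Golod complexes have chordal 1-skeleta. Iriye and Kishimoto treated graphs in [IK2] and closed surfaces in [IK3]. Katthän [Ka] showed that, over a field and in dimension at most three, vanishing of products implies Golodness.

The only proof of Theorem A that I know is the original one. It uses five lemmas to pass between homology and cohomology, a chain computation at a non-edge, and an induction with lifts to universal covers. It also imports four results from [IK2]:

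- the decomposition theorem for polyhedral products;
- the triviality theorem for $\lceil\frac{\dim K}{2}\rceil$-neighborly complexes;
- the factorization of attaching maps through minimal non-faces;
- the chordality of Golod complexes.

### What is new

We compare all three conditions with a fourth. For $n\ge1$ and an abelian group $A$, consider:

> $D^n(A)$: for every full subcomplex $L$ of $K$, a class in $H^n(L;A)$ that vanishes on $L_C$ for every clique $C$ of $L$ is zero.

Let **(D)** be the statement that $D^n(A)$ holds for all $n\ge1$ and all $A$.

Sections 3–5 prove (2)⇔(D) and (1)⇒(D)⇒(3). Duality replaces the five coefficient lemmas, and a Mayer–Vietoris sequence replaces the chain computation. The main step is to cone off the cliques. This replaces the induction with universal covers and lets one elementary lemma handle both the neighborly case and the general case.

The implication (3)⇒(1) is quoted in [IK1] from [IK2]. A reader willing to quote it can stop after §5. Section 6 proves it directly, so none of the four imported results is needed. Nor do we need to compare Koszul Massey products with those of a space. The direct argument also gives the following.

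**Theorem B.** *Let $\dim K\le2$ and let $R$ be any ring. The following are equivalent:*

- *$K$ is Golod over $R$;*
- *all products of positive-degree classes in the Koszul cohomology of $R[K]$ vanish;*
- *$D^1(R)$ and $D^2(R)$ hold.*

For fields this is contained in [Ka] and [IK1, Proposition 5.1]. It is noted in [IK1, Remark 5.2] that the argument there does not work over general rings.

## 2. Definitions

### Golodness

Let $R[K]=R[x_v:v\in V]/(x_\sigma:\sigma\notin K)$, where $x_\sigma=\prod_{v\in\sigma}x_v$. The Koszul complex is the differential graded algebra
$$E(K)=\Lambda[u_v:v\in V]\otimes R[K],\qquad du_v=x_v,\quad \deg u_v=1,\quad\deg x_v=2.$$
Put $\bar a=(-1)^{1+\deg a}a$. A *defining system* of length $r\ge2$ is a family of homogeneous elements $a_{ij}$ of positive degree, indexed by $0\le i<j\le r$ with $(i,j)\ne(0,r)$, such that
$$da_{ij}=\sum_{i<k<j}\bar a_{ik}a_{kj}.\tag{M}$$
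As usual, $\deg a_{ij}=\deg a_{ik}+\deg a_{kj}-1$. The *value* of the system is the class of the cocycle $z=\sum_{0<k<r}\bar a_{0k}a_{kr}$.

The values are the signed products ($r=2$) and the elements of higher Massey products ($r\ge3$). The complex $K$ is *Golod over $R$* if all values are zero. In that case all Massey products of positive-degree classes are defined, by induction on $r$.

For a subcomplex $L\subseteq K$, define $E(L)$ with the same generators, so that $x_v=0$ when $v$ is not a vertex of $L$. The *weight* of a monomial is its polynomial degree in the $x_v$. The differential raises weight by one. We use the following standard facts, due to Hochster and to Baskakov, Buchstaber and Panov; see [BP, §3.2].

**(H1)** The cohomology of $E(L)$ in weight $p$ is $\bigoplus_{I\subseteq V}\widetilde H^{p-1}(L_I;R)$, naturally in $L$. Here the empty complex has $\widetilde H^{-1}=R$.

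**(H2)** For disjoint nonempty $P,J\subseteq V$, the product of $\alpha\in\widetilde H^*(K_P;R)$ and $\beta\in\widetilde H^*(K_J;R)$ is, up to sign, the restriction of their join $\alpha*\beta$ along the inclusion $K_{P\cup J}\to K_P*K_J$.

### The fat-wedge filtration

For a complex $L$ with vertex set $I\neq\emptyset$, put
$$\begin{aligned}
Q_L&=\{t\in[0,1]^I:\{v:0<t_v<1\}\in L\},\\
F_L&=\{t\in Q_L:\max_v t_v=1\},\\
|L|&=\{t\in F_L:\{v:t_v>0\}\in L\}.
\end{aligned}$$
The cubical complex $Q_L$ is $\mathbb RZ_L$, with base point $(1,\dots,1)$. The space $|L|$ is the geometric realization of $L$, normalized by the maximum of the coordinates instead of their sum. Let $\varphi_L\colon|L|\to F_L$ be the inclusion.

The support of a point of $Q_L\setminus F_L$ belongs to $L$. Hence
$$Q_L=F_L\cup_{\varphi_L}\operatorname{Cone}|L|,\qquad \operatorname{Cone}|L|=\{\lambda t:0\le \lambda\le1,\ t\in|L|\}.\tag{C}$$

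The $i$-th stage of the *fat-wedge filtration* of $Q_K$ consists of the points with at most $i$ coordinates different from $1$. By (C), it is obtained from the previous stage by attaching cones along the maps $\varphi_{K_I}$ with $|I|=i$. The filtration is *trivial* if $\varphi_L$ is null-homotopic for every nonempty full subcomplex $L$. These are the spaces and maps of [IK2, §3], after identifying $[-1,1]$ with $[0,1]$ by $y\mapsto(1-y)/2$.

## 3. Conditions (2) and (D) are equivalent

Condition $D^n(A)$ is equivalent to:
$$H^n(L;A)\to\bigoplus_vH^n(L-v;A)\ \text{ is injective for every non-neighborly full subcomplex }L.\tag{$*$}$$
Indeed, each clique of a non-neighborly $L$ lies in some $L-v$, so $D^n(A)$ implies $(*)$. Conversely, given a nonzero class, take a minimal full subcomplex on which it is nonzero. By $(*)$ this subcomplex is neighborly.

Since $\dim K\le2$, only $n=1,2$ matter.

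**Degree one.** Suppose the 1-skeleton is chordal. Repeatedly cutting cycles along chords shows:

**(T)** The fundamental group of every connected full subcomplex is normally generated by its cycles of length three.

The vertices of such a cycle form a clique. Since $H^1(-;A)=\operatorname{Hom}(\pi_1(-),A)$ on each component, $D^1(A)$ holds for all $A$.

Conversely, a chordless cycle of length at least four is a full subcomplex whose cliques are vertices and edges. It violates $D^1(\mathbb Z)$.

**Degree two.** Fix $L$, and let $r_A$ be the map in $(*)$ for $n=2$. A cycle has only finitely many coefficients. So if $s_A$ is surjective for all finitely generated $A$, it is surjective for all $A$.

The functor $A^\vee=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$ is exact and kills no nonzero group. Simplicial chain groups are free of finite rank, so there are natural isomorphisms
$$H_2(-;A)^\vee\cong H^2(-;A^\vee),\qquad H^2(-;A)^\vee\cong H_2(-;A^\vee).$$
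Thus $s_A^\vee=r_{A^\vee}$ and $r_A^\vee=s_{A^\vee}$. It follows that all $s_A$ are surjective if and only if all $r_A$ are injective. By $(*)$, the second half of (2) says exactly that $D^2(A)$ holds for all $A$. ∎

## 4. Condition (1) implies (D)

Let $P=\{v,w\}$ be a pair of non-adjacent vertices, and let $J\subseteq V\setminus P$ be nonempty. Call $\iota\colon K_{P\cup J}\to K_P*K_J$ a *non-edge inclusion*. The idea of testing on these maps appears in [IK3], [Ka, Lemma 4.3] and [IK1, Lemma 3.3].

**Lemma 1.** *Let $n\ge1$. If every non-edge inclusion induces zero on $H^n(-;A)$, then $D^n(A)$ holds.*

*Proof.* We verify $(*)$. Write a non-neighborly full subcomplex as $L=K_{P\cup J}$, where $P=\{v,w\}$ is a non-edge and $J$ is the set of remaining vertices. If $J$ is empty, then $H^n(L;A)=0$. Otherwise $\iota$ respects the decompositions
$$L=(L-w)\cup(L-v),\qquad K_P*K_J=(v*K_J)\cup(w*K_J),$$
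both of which have intersection $K_J$. By naturality, the Mayer–Vietoris map $H^{n-1}(K_J;A)\to H^n(L;A)$ factors through $\iota^*$, so it is zero. By exactness, $H^n(L;A)$ injects into $H^n(L-w;A)\oplus H^n(L-v;A)$. ∎

The join $K_P*K_J$ is the suspension of $K_J$. So each of its positive-degree cohomology classes over $R$ has the form $\alpha*\beta$, with $\alpha$ a generator of $\widetilde H^0(K_P;R)$. Now (H2) and Lemma 1 give:

**Corollary 2.** *If all products of positive-degree classes in $H^*(E(K))$ vanish, then $D^n(R)$ holds for all $n\ge1$.*

Every abelian group $A$ is an additive direct summand of a ring, namely $\mathbb Z\oplus A$ with $A\cdot A=0$. Condition $D^n$ passes to direct summands of the coefficient group. Hence (1) implies (D). ∎

## 5. Condition (D) implies (3)

We need two simple facts. The first is a case of the Hopf–Whitney theorem. The second is a chain-level form of the stable splitting in [BBCG].

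**Lemma 3.** *Let $f\colon Y\to X$ be a map of CW complexes, with $\dim Y\le2$ and $X$ simply connected. If $f$ induces zero on $H^2(-;A)$ for all $A$, then $f$ is null-homotopic.*

*Proof.* Attach cells of dimension at least four to $X$ to obtain an Eilenberg–Mac Lane space $X'=K(\pi_2X,2)$. The composite $Y\to X'$ is classified by a class in the image of $f^*$, so it is null-homotopic. Since $\dim(Y\times[0,1])\le3$, cellular approximation pushes the null-homotopy into $X$. ∎

**Lemma 4.** *For all $L$ and $A$, the restriction $H^*(Q_L;A)\to H^*(F_L;A)$ is surjective. Consequently $\varphi_L$ induces zero on reduced cohomology.*

*Proof.* Let $p_v\colon Q_L\to Q_L$ set the coordinate $t_v$ equal to $1$. These maps are cellular, commute, and have image in $F_L$. On cellular chains put
$$\rho=1-\prod_v(1-p_v).$$
Expanding the product shows that $\rho$ takes values in $C_*(F_L)$. Each cell of $F_L$ is fixed by some $p_v$, so $\rho$ is the identity on $C_*(F_L)$. Thus $\rho$ is a chain retraction, which proves surjectivity. The last claim follows because $|L|\to Q_L$ is null-homotopic by (C). ∎

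Assume (D), and let $L=K_I$ be a nonempty full subcomplex. The cubical complex
$$S=\{t\in[0,1]^I:\max_vt_v=1\}$$
is star-shaped about $(1,\dots,1)$, hence contractible. Its subcomplex $F_L$ contains its 1-skeleton, so $F_L$ is path-connected.

**The neighborly case.** If $L$ is neighborly, then $F_L$ contains the 2-skeleton of $S$ and is therefore simply connected. By Lemmas 3 and 4, $\varphi_L$ is null-homotopic.

**The general case.** Since $F_L$ is path-connected, it suffices to show that $\varphi_L$ is null-homotopic on each component $M$ of $L$. Note that $M$ is a full subcomplex of $K$. Attach a separate cone for each clique $C$ of $M$:
$$X=|M|\cup\bigcup_C\operatorname{Cone}|K_C|.$$

The restriction of $\varphi_L$ to $|K_C|$ is $\varphi_{K_C}$ followed by the map $F_{K_C}\to F_L$ that extends coordinates by zero. It is null-homotopic by the neighborly case. Hence the restriction of $\varphi_L$ to $|M|$ extends over $X$. It remains to show that the inclusion $|M|\to X$ is null-homotopic.

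Each $K_C$ is connected. By van Kampen's theorem, $\pi_1X$ is therefore a quotient of $\pi_1|M|$ in which every cycle of length three dies. By §3, (D) implies chordality and hence (T). So $X$ is simply connected.

A class in $H^2(X;A)$ vanishes on each $|K_C|$, because $|K_C|$ has been coned off. By (D), it vanishes on $|M|$. Lemma 3 now shows that $|M|\to X$ is null-homotopic. ∎

## 6. A direct proof that (3) implies (1)

### Condition (3) implies (D)

We use the familiar fact that the reduced diagonal of a suspension is null-homotopic; compare [IK2, §6].

Let $\iota\colon L=K_{P\cup J}\to N=K_P*K_J$ be a non-edge inclusion, and consider
$$Q_L\xrightarrow{\ \pi\ }Q_L/F_L\longrightarrow Q_N/F_N=(Q_{K_P}/F_{K_P})\wedge(Q_{K_J}/F_{K_J}).$$
The equality holds because $Q_N=Q_{K_P}\times Q_{K_J}$, and a point lies in $F_N$ exactly when one of its coordinates is $1$. By (C), the second map is the suspension $\Sigma\iota\colon\Sigma|L|\to\Sigma|N|$.

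The composite sends $t$ to $[t|_P]\wedge[t|_J]$, so it factors through the reduced diagonal $Q_L\to Q_L\wedge Q_L$. By (3), $Q_L$ is built from a point by attaching cones along null-homotopic maps. It is therefore homotopy equivalent to a wedge of suspensions, and its reduced diagonal is null-homotopic.

Thus $\pi^*(\Sigma\iota)^*=0$ on reduced cohomology with any coefficients. By Lemma 4 and the exact sequence of the pair, $\pi^*$ is injective. Hence $\iota^*=0$ on reduced cohomology, and Lemma 1 gives (D). ∎

### Condition (D) implies (1)

**Proposition 5.** *If $\dim K\le2$ and $D^1(R)$ and $D^2(R)$ hold, then $K$ is Golod over $R$.*

*Proof.* For a clique $C$, let $f_C\colon E(K)\to E(K_C)$ be the map of differential graded algebras that sets $x_v=0$ for $v\notin C$. Under (H1) it induces the restrictions from $K_I$ to $K_{I\cap C}$. Therefore:

- **(a)** The maps $f_C$ are jointly injective on cohomology of weight $\ge2$, by hypothesis.
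- **(b)** $E(K_C)$ has no cohomology in weight $1$, since each $K_{I\cap C}$ is connected or empty. It has none in weight $\ge4$, since $\dim K\le2$.

Say that an element has weight $\ge p$ if its components of smaller weight vanish. Take a defining system $(a_{ij})$ in $E(K)$, with value $[z]$.

*Every $a_{ij}$ has weight $\ge1$.* By induction on $j-i$, equation (M) shows that $da_{ij}$ has weight $\ge2$. So the weight-zero component of $a_{ij}$ is a cocycle. By (H1) it is a constant, and it vanishes because its degree is positive.

Thus $z$ has weight $\ge2$. By (a), we may apply $f_C$ and prove that the value is zero in $E(K_C)$. We keep the notation $a_{ij}$ for the images.

*In $E(K_C)$, all entries can be given weight $\ge2$ without changing the value.* We treat the entries $a_{pq}$ in order of increasing length $q-p$. When all shorter entries have weight $\ge2$, equation (M) shows that $da_{pq}$ has weight $\ge4$. So the weight-one component of $a_{pq}$ is a cocycle. By (b), it equals $db$ for some homogeneous $b$ of weight zero. Make the classical change of defining system (compare [Ma]):
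$$a_{pq}\mapsto a_{pq}-db,\qquad a_{iq}\mapsto a_{iq}+a_{ip}b\ \ (i<p),\qquad a_{pj}\mapsto a_{pj}+\bar b\,a_{qj}\ \ (j>q),$$
omitting the index $(0,r)$. For $i<p$ and $j>q$, the Leibniz rule, (M), and the identity $\overline{ab}=-\bar a\bar b$ give
$$\begin{aligned}
d(a_{ip}b)&=\sum_{i<k<p}\bar a_{ik}(a_{kp}b)-\bar a_{ip}\,db,\\
d(\bar b\,a_{qj})&=\sum_{q<k<j}\overline{(\bar b\,a_{qk})}\,a_{kj}-\overline{db}\,a_{qj},\\
0&=\bar a_{ip}(\bar b\,a_{qj})+\overline{(a_{ip}b)}\,a_{qj}.
\end{aligned}$$
The right sides are exactly the changes in the sums in (M) at the indices $(i,q)$, $(p,j)$ and $(i,j)$. No other sum changes. Hence (M) is preserved, and $z$, which is the sum at $(0,r)$, changes by a coboundary.

Now $a_{pq}$ has weight $\ge2$. The other altered entries are longer and still have weight $\ge1$, so the process continues.

At the end all entries have weight $\ge2$, so $z$ has weight $\ge4$. By (b), it is a coboundary. ∎

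We have shown (2)⇔(D) and (1)⇒(D)⇒(3)⇒(D)⇒(1), which proves Theorem A. Corollary 2 and Proposition 5 prove Theorem B.

## References

Result numbers for [IK1], [IK2] and [Ka] refer to the arXiv versions.

[BBCG] A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010).

[BJ] A. Berglund and M. Jöllenbeck, *On the Golod property of Stanley–Reisner rings*, J. Algebra 315 (2007), 249–273.

[BP] V. M. Buchstaber and T. E. Panov, *Toric Topology*, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015; arXiv:1210.2368.

[IK1] K. Iriye and D. Kishimoto, *Two-dimensional Golod complexes*, arXiv:2010.06753.

[IK2] K. Iriye and D. Kishimoto, *Fat-wedge filtration and decomposition of polyhedral products*, Kyoto J. Math. 59 (2019); arXiv:1412.4866.

[IK3] K. Iriye and D. Kishimoto, *Golodness and polyhedral products for two-dimensional simplicial complexes*, Forum Math. 30 (2018); arXiv:1506.08970.

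[Ka] L. Katthän, *A non-Golod ring with a trivial product on its Koszul homology*, J. Algebra 479 (2017); arXiv:1511.04883.

[Ma] J. P. May, *Matric Massey products*, J. Algebra 12 (1969), 533–568.
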